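\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}

\title{A short proof for Dedekind's problem in the hypergrid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(t,n)$ be the number of antichains in $[t]^n=\{0,\dots,t-1\}^n$ under the coordinate-wise order, and let $\alpha(t,n)$ be the size of a largest one. Answering a question of Moshkovitz and Shapira, Falgas-Ravry, R\"aty and Tomon showed that $\log_2 A(t,n)\leq (1+O((\log n)^3/n))\cdot\alpha(t,n)$, uniformly in $t$.

We give a short and self-contained proof of their theorem, with the smaller error term $O((\log n)/n)$. It combines an explicit weighting of the cover graph of $[t]^n$ with the chain rule for entropy, and needs no local limit estimates, chain decompositions or containers. One further step lowers the error term to $O(1/n)$.
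\end{abstract}

\section{Introduction}

\subsection{Dedekind's problem in the Boolean lattice}

In 1897, Dedekind asked how many antichains the Boolean lattice $\{0,1\}^n$ has. The subsets of a middle level show that the binary logarithm of this number is at least $\binom{n}{\lfloor n/2\rfloor}$. Kleitman \cite{K69} proved that this is asymptotically correct, and Kleitman and Markowsky \cite{KM} bounded the relative error by $O((\log n)/n)$. Korshunov \cite{Kor} later found the asymptotics of the number itself. Entropy was brought to the problem by Pippenger \cite{Pip} and by Kahn \cite{Kahn}, whose argument recovers the Kleitman--Markowsky bound.

\subsection{Dedekind's problem in the hypergrid}

The \emph{hypergrid} is the set $[t]^n=\{0,\dots,t-1\}^n$, in which $x\preceq y$ means that $x(i)\leq y(i)$ for all $i$. Write $A(t,n)$ for its number of antichains and $\alpha(t,n)$ for its \emph{width}, the largest size of an antichain. Again $\log_2A(t,n)\geq\alpha(t,n)$. Moshkovitz and Shapira \cite{MS} proved that $\log_2A(t,n)\leq 2t^{n-1}$, and asked whether the lower bound is asymptotically tight as $n\to\infty$, regardless of $t$.

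For $t$ small in terms of $n$, positive answers were given by Carroll, Cooper and Tetali \cite{CCT}, Noel, Scott and Sudakov \cite{NSS}, Pohoata and Zakharov \cite{PZ}, and Park, Sarantis and Tetali \cite{PST}. The last of these papers covers $t=o(n/(\log n)^3)$, and for $t=3$ it obtains the relative error $O(1/n)$ by refining Kahn's method. Jenssen, Park and Sarantis \cite{JPS} have since determined $A(3,n)$ asymptotically.

The question was settled in full by Falgas-Ravry, R\"aty and Tomon \cite{FRT}, who bounded the relative error by $O((\log n)^3/n)$ for all $t,n\geq 2$. To our knowledge, theirs has remained the only proof that is uniform in $t$. It builds a normalized matching flow by induction on the dimension, bounds its weights through Fourier-analytic estimates for the sizes of the levels, and averages it over permutations of the coordinates. The flow then gives supersaturation results for a three-phase container algorithm, whose fingerprints are counted using a theorem on uniform chain partitions.

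Our purpose is to give an elementary proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
For some absolute constant $c>0$ and all $t,n\geq 2$,
$$\log_2 A(t,n)\leq\left(1+c\cdot\frac{\log n}{n}\right)\cdot\alpha(t,n).$$
\end{theorem}

\noindent The only tools we quote are the inequalities of Markov and Jensen and the basic properties of entropy. We do not even need the order of magnitude of $\alpha(t,n)$, or the fact that it is attained by a level. In the concluding remarks we show that the factor $\log n$ can be removed at the price of one more step.

\subsection{High-dimensional partitions and monotone paths}

As shown in \cite{MS}, $A(t,n)$ also counts the $(n-1)$-dimensional $t\times\dots\times t$ partitions with entries in $\{0,\dots,t\}$, and $A(t,n)+1$ is the $n$-color Ramsey number of the 3-uniform monotone path with $t$ edges. Our bounds therefore determine the logarithms of these two quantities with the same accuracy.

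\subsection{Proof outline}

We count down-sets instead of antichains. In Section \ref{sect:planes}, we fix the down-set on an exponentially small fraction of the two-dimensional slices of $[t]^n$. This is cheap, and it leaves at most $n^2\alpha(t,n)$ points undecided, however large $t$ is. Slices were used for counting in \cite{MS}, and exposing a cheap part first is familiar from \cite{Pip}.

In Section \ref{sect:flow}, we give weight $j(t-j)$ to each edge of the cover graph along which a coordinate rises from $j-1$ to $j$, and normalize so that every undecided point sends weight $1$ upwards. Each edge then has weight $O(1/n)$, and the weight leaving any down-set is at most $(1+O(1/n))\alpha(t,n)$. The idea of looking for a flow with small weights comes from \cite{FRT}. What saves work here is that an approximate flow is enough, and that one is given by a formula. The numbers $j(t-j)$ and the identity \eqref{eq:sl2} come from the representation of $\mathfrak{sl}_2$ on a product of chains, as used in Sperner theory by Proctor \cite{Pro}.

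In Section \ref{sect:entropy}, we expose a random down-set level by level and charge its entropy to the weight leaving a down-set. This is a weighted variant of the argument of Kahn \cite{Kahn}. Its closest predecessor is the treatment of $t=3$ in \cite{PST}, where all the numbers $j(t-j)$ are equal. We control the error by observing that it is supported on a random antichain.

\subsection{Notation}

Throughout, $t,n\geq 2$ and $\alpha=\alpha(t,n)$. Logarithms are binary, and constants implicit in $O(\cdot)$ are absolute. Let $e_1,\dots,e_n$ be the unit vectors and let $\mathbf{1}$ be their sum. For $x,y\in[t]^n$, we say that $y$ \emph{covers} $x$, and write $x\lessdot y$, if $y=x+e_i$ for some $i$. Such a pair $xy$ is an \emph{edge}, directed from $x$ to $y$.

Put $|x|=x(1)+\dots+x(n)$. A \emph{level} consists of all points with a given value of $|x|$. Levels are antichains, so each has size at most $\alpha$. As there are at most $tn$ of them,
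\begin{equation}\label{eq:width}
t^{n-1}\leq n\alpha.
\end{equation}

A set $D\subseteq[t]^n$ is a \emph{down-set} if $x\preceq y\in D$ implies $x\in D$. Taking maximal elements is a bijection from down-sets to antichains, so there are $A(t,n)$ down-sets. For a non-empty family $\cF$ of down-sets, let $R(\cF)$ be the set of \emph{undecided} points, those that lie in some but not all members of $\cF$. Finally, set
$$u(x)=\sum_{i=1}^n(x(i)+1)(t-1-x(i))\qquad\text{and}\qquad\theta=\frac{nt^2}{16},$$
and call $x\in[t]^n$ \emph{good} if $u(x)\geq\theta$.

\section{Fixing a down-set on a few planes}\label{sect:planes}

\begin{lemma}\label{lemma:planes}
The down-sets of $[t]^n$ can be partitioned into $2^{O(\alpha/n)}$ families $\cF$ such that every point of $R(\cF)$ is good and $|R(\cF)|\leq n^2\alpha$.
\end{lemma}

\begin{proof}
Split $[t]^n$ into the \emph{planes} $\{z\}\times[t]^2$ with $z\in[t]^{n-2}$. Call a plane \emph{exceptional} if it contains a point that is not good, or if all coordinates of $z$ are odd (which holds vacuously when $n=2$).

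Choose $z$ uniformly at random. The variables $\xi_i=4(z(i)+1)(t-1-z(i))/t^2$ are independent, lie in $[0,1]$, and have mean $\frac23(1-t^{-2})\geq\frac12$. Hence $\mathbb{E}(2^{-\xi_i})\leq\mathbb{E}(1-\xi_i/2)\leq\frac34$. If the plane contains a point that is not good, then $\sum_i\xi_i<n/4$. By Markov's inequality for $2^{-\sum_i\xi_i}$, this has probability at most $2^{n/4}(3/4)^{n-2}$. So the fraction of planes that are exceptional is at most
$$2^{n/4}(3/4)^{n-2}+2^{-(n-2)}\leq 6\cdot 0.9^n.$$

Put two down-sets in the same family if they agree on all exceptional planes. A down-set of $[t]^2$ is described by a lattice path with $2t$ steps, so there are at most $2^{2t}$ of them. By \eqref{eq:width}, the logarithm of the number of families is therefore at most
$$2t\cdot 6\cdot 0.9^n\,t^{n-2}\leq 12n\cdot 0.9^n\,\alpha=O(\alpha/n).$$

Let $\cF$ be one of the families. The set $R=R(\cF)$ avoids the exceptional planes, so its points are good. Suppose that $x$ and $x+k\mathbf{1}$ both lie in $R$, where $k\geq1$. Round each coordinate of $x$ up to an odd number to get a point $q$ with $x\preceq q\preceq x+k\mathbf{1}$. Some member of $\cF$ omits $x$, and hence $q$, while another contains $x+k\mathbf{1}$, and hence $q$. This is impossible, as $q$ lies in an exceptional plane. Thus $R$ has at most one point on each line of direction $\mathbf{1}$. Every such line meeting $[t]^n$ contains a point of $[t]^n$ with a zero coordinate, so $|R|\leq nt^{n-1}\leq n^2\alpha$.
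\end{proof}

\section{An approximate flow with small edge weights}\label{sect:flow}

For a function $f$ on the edges and a down-set $D$, let $f(\partial D)$ be the sum of $f(xy)$ over all edges $xy$ with $x\in D$ and $y\notin D$. Put
$$\beta=\left(1+\frac{512}{n}\right)\alpha.$$

\begin{lemma}\label{lemma:flow}
There is a function $f$ on the edges of $[t]^n$ such that
\begin{enumerate}
\item $0\leq f(xy)\leq 4/n$ for every edge $xy$;
\item $\sum_{y:\,x\lessdot y}f(xy)\leq 1$ for every $x$, with equality if $x$ is good;
\item $f(\partial D)\leq\beta$ for every down-set $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v(x)=\max\{u(x),\theta\}$. For an edge $xy$ with $y=x+e_i$, define
$$w(xy)=y(i)(t-y(i))\qquad\text{and}\qquad f(xy)=\frac{w(xy)}{v(x)}.$$
Since $0\leq w(xy)\leq t^2/4$ and $\sum_{y:\,x\lessdot y}w(xy)=u(x)$, parts 1 and 2 hold.

Let $m=(t-1)n/2$. Summing the identity $(j+1)(t-1-j)-j(t-j)=t-1-2j$ over the coordinates of a point $y$ gives
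\begin{equation}\label{eq:sl2}
u(y)-\sum_{x:\,x\lessdot y}w(xy)=2(m-|y|).
\end{equation}
The same identity shows that $u(y)-u(x)=t-1-2y(i)$ if $y=x+e_i$. Hence $|v(x)-v(y)|\leq t$ for every edge $xy$. Now consider the net weight leaving $y$,
$$\delta(y)=\sum_{z:\,y\lessdot z}f(yz)-\sum_{x:\,x\lessdot y}f(xy).$$
By \eqref{eq:sl2},
$$v(y)\delta(y)=u(y)-\sum_{x:\,x\lessdot y}f(xy)v(y)=2(m-|y|)+\sum_{x:\,x\lessdot y}f(xy)\bigl(v(x)-v(y)\bigr).$$
The last sum has at most $n$ terms, so its absolute value is at most $4t$. It follows that $\delta(y)\geq0$ if $|y|<m-2t$, that $\delta(y)\leq0$ if $|y|\geq m+2t$, and that $\delta(y)\leq 8t/\theta$ on the at most $4t$ remaining levels.

No edge enters a down-set $D$ from outside, so $f(\partial D)=\sum_{y\in D}\delta(y)$. Comparing $D$ with the down-set $L=\{y:|y|<m-2t\}$, we get
$$f(\partial D)\leq f(\partial L)+4t\alpha\cdot\frac{8t}{\theta}=f(\partial L)+\frac{512}{n}\,\alpha.$$
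The edges leaving $L$, if any, all start in one level, so $f(\partial L)\leq\alpha$ by part 2.
\end{proof}

\section{Entropy}\label{sect:entropy}

We write $H$ for Shannon entropy in bits, and use the following standard facts (see \cite{Sam}). A variable with $k$ possible values has entropy at most $\log k$, with equality if it is uniform. Further conditioning does not increase entropy. Finally, the chain rule states that
$$H(X_1,\dots,X_k\mid Z)=\sum_{i=1}^kH(X_i\mid X_1,\dots,X_{i-1},Z).$$

For a down-set $D$, let
$$D^+=\{y\in[t]^n:\ x\in D\text{ for all }x\lessdot y\}.$$
This is $D$ together with the minimal elements of its complement. In particular, $D^+$ is a down-set and $D^+\setminus D$ is an antichain.

Let $\cF$ be a non-empty family of down-sets, and let $\bD$ be a uniformly random member of $\cF$. Write $X_x$ and $Y_x$ for the indicators of the events $x\in\bD$ and $x\in\bD^+$, respectively. For $y\in[t]^n$, put
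$$B_y=(X_z:|z|\leq|y|-2)\qquad\text{and}\qquad\eta_y=H(Y_y\mid B_y).$$
Note that $B_y$ determines $Y_x$ for every $x\lessdot y$.

\begin{lemma}\label{lemma:charge}
If every point of $R(\cF)$ is good, then $\log|\cF|\leq\beta+\frac4n\sum_y\eta_y$.
\end{lemma}

\begin{proof}
List the points of $[t]^n$ level by level, from the bottom up. Let $h_x$ be the entropy of $X_x$ conditioned on all $X_z$ with $z$ earlier than $x$. We have $h_x=0$ unless $x\in R(\cF)$. So the chain rule and part 2 of Lemma \ref{lemma:flow} give
\begin{equation}\label{eq:chain}
\log|\cF|=\sum_xh_x=\sum_{x\lessdot y}f(xy)\,h_x.
\end{equation}

For an edge $xy$, let $p_{xy}=\mathbb{P}(Y_x=1,\,Y_y=0)$. The pair $(Y_y,B_y)$ determines whether this event occurs. When it does not occur, the pair also determines $X_x$, because $Y_x=0$ forces $X_x=0$ and $Y_y=1$ forces $X_x=1$. Hence $H(X_x\mid Y_y,B_y)\leq p_{xy}$.

Fix $y$, and let $S=\{x:x\lessdot y,\ h_x>p_{xy}\}$. The points indexing $B_y$ are all earlier than those of $S$. As in the usual proof of Shearer's inequality, the chain rule and removal of conditioning give
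$$\sum_{x\in S}h_x\leq H\bigl((X_x)_{x\in S}\mid B_y\bigr)\leq H(Y_y\mid B_y)+\sum_{x\in S}H(X_x\mid Y_y,B_y)\leq\eta_y+\sum_{x\in S}p_{xy}.$$
By part 1 of Lemma \ref{lemma:flow} and the choice of $S$,
$$\sum_{x:\,x\lessdot y}f(xy)(h_x-p_{xy})\leq\frac4n\sum_{x\in S}(h_x-p_{xy})\leq\frac4n\,\eta_y.$$
Sum this over $y$ and use \eqref{eq:chain}. The lemma follows, since $\sum_{x\lessdot y}f(xy)\,p_{xy}=\mathbb{E}(f(\partial\bD^+))\leq\beta$ by part 3 of Lemma \ref{lemma:flow}.
\end{proof}

\begin{lemma}\label{lemma:error}
If $|R(\cF)|\leq n^2\alpha$, then $\sum_y\eta_y\leq(3\log n+2)\,\alpha$.
\end{lemma}

\begin{proof}
Consider the random antichain $\mathbf{M}=(\bD^+)^+\setminus\bD^+$, and let $q_y=\mathbb{P}(y\in\mathbf{M})$. Then $\sum_yq_y\leq\alpha$. The vector $B_y$ determines whether $y\in(\bD^+)^+$, so together with the indicator of $y\in\mathbf{M}$ it determines $Y_y$. Thus $\eta_y$ is at most the entropy of this indicator. By Jensen's inequality (omitting terms with coefficient zero),
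$$\eta_y-q_y\log(n^3)\leq q_y\log\frac{1}{n^3q_y}+(1-q_y)\log\frac{1}{1-q_y}\leq\log\left(\frac1{n^3}+1\right)\leq\frac{2}{n^3}.$$
Sum this over the at most $n^3\alpha$ points $y$ that cover a point of $R(\cF)$. For every other $y$, the variable $Y_y$ is constant and $\eta_y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lemma:charge} and \ref{lemma:error}, each of the $2^{O(\alpha/n)}$ families $\cF$ given by Lemma \ref{lemma:planes} satisfies $\log|\cF|\leq\beta+\frac4n(3\log n+2)\alpha$. Therefore, for all $t,n\geq2$,
\[\log A(t,n)\leq\left(1+\frac{12\log n+O(1)}{n}\right)\alpha.\qedhere\]
\end{proof}

\section{Concluding remarks}

The factor $\log n$ arises only in Lemma \ref{lemma:error}. It disappears if the families of Lemma \ref{lemma:planes} are split until just $O(\alpha)$ points are undecided. We do this by a greedy procedure in the spirit of Kleitman and Winston \cite{KW}.

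\begin{claim}\label{claim:split}
Lemma \ref{lemma:planes} remains true with the bound $|R(\cF)|=O(\alpha)$.
\end{claim}

\begin{proof}
For bounded $n$ there is nothing to prove, so assume that $(n/8)^4/24\geq n^3$. Write $\bar x=(t-1)\mathbf{1}-x$, and for a down-set $D$ let $D^*$ be the down-set $\{\bar x:x\notin D\}$. Classify each $D$ by the families of Lemma \ref{lemma:planes} that contain $D$ and $D^*$. There are $2^{O(\alpha/n)}$ classes. Let $\cG$ be any non-empty subfamily of a class, and let $R=R(\cG)$. Then $|R|\leq n^2\alpha$, and both $x$ and $\bar x$ are good for all $x\in R$.

Let $D_0$ be the union of the members of $\cG$, and let $D_{j+1}$ be the set of points covered by at least $n/8$ points of $D_j$. By induction, $D_{j+1}$ is a down-set contained in $D_j$, since $x'\preceq x$ and $x+e_i\in D_j$ imply $x'+e_i\in D_j$. By Lemma \ref{lemma:flow}, each good point of $D_j\setminus D_{j+1}$ contributes at least $1-\frac n8\cdot\frac4n=\frac12$ to $f(\partial D_j)$, so there are at most $2\beta$ such points. Hence $|R\setminus D_4|\leq8\beta$.

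A point $x\in R\cap D_4$ starts at least $(n/8)^4$ directed paths with four edges in $D_0$, and at most $4!$ of these share an endpoint. Each endpoint lies in $R$, as it belongs to $D_0$ but not to a member of $\cG$ that omits $x$. So all but $8\beta$ points of $R$ lie below at least $n^3$ points of $R$. Applying this to $\{D^*:D\in\cG\}$, we see that all but $8\beta$ points of $R$ also lie above at least $n^3$ points of $R$.

If $|R|>16\beta$, choose $x\in R$ with both properties, and split $\cG$ according to whether a member contains $x$. Each part has at most $|R|-n^3$ undecided points. Starting from a class, keep splitting until every part has at most $16\beta=O(\alpha)$ undecided points. The resulting binary tree has depth at most $n^2\alpha/n^3$, so each class yields at most $2^{\alpha/n}$ parts.
\end{proof}

\begin{theorem}\label{thm:nolog}
For all $t,n\geq2$, we have $\log_2A(t,n)\leq(1+O(1/n))\cdot\alpha(t,n)$.
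\end{theorem}

\begin{proof}
Classify each down-set $D$ by the families of Claim \ref{claim:split} that contain $D$ and $D^+$. In each of the $2^{O(\alpha/n)}$ resulting classes $\cF$, all points of $R(\cF)$ are good, and $Y_y$ is constant for all but $O(\alpha)$ points $y$. As $\eta_y\leq1$, we get $\sum_y\eta_y=O(\alpha)$, and Lemma \ref{lemma:charge} completes the proof.
\end{proof}

It is suggested in \cite{FRT} that the true relative error may be $2^{-\Theta(n)}$. This holds for $t=2$ \cite{Kor} and for $t=3$ \cite{JPS}. Our argument does not reach it, as both Lemma \ref{lemma:flow} and Lemma \ref{lemma:charge} give away terms of order $\alpha/n$.

\end{document}
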